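# A short proof that sutured Floer homology detects depth one foliations and fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altman, Friedl and Juhász proved that sutured Floer homology detects the classes of indecomposable taut depth one foliations, and hence the fibred classes of 3-manifolds with boundary. We give a short proof. The two technical steps of the original argument are each replaced by a few lines about the grading of a Heegaard diagram. We also prove directly the facts about foliations that the original argument quotes.

## 1. Introduction

Let $(M,\gamma)$ be a balanced sutured manifold, and put $R=R_-\cup R_+$ and $U=M\setminus R$. Identify $\mathrm{Spin}^c(M,\gamma)$ with $H_1(M)$. For $\alpha\in H^1(M;\mathbb R)$, the numbers $\alpha(\mathfrak s)$ grade $SFH(M,\gamma)$, up to an overall shift. Let $SFH_\alpha(M,\gamma)$ be the lowest non-zero graded piece, or $0$ if there is none.

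Foliations are smooth, cooriented and transverse to $\gamma$. They have the components of $R$ as leaves, cooriented into $M$ along $R_-$ and out of $M$ along $R_+$. A foliation is *taut* if every leaf meets a transverse circle or a transverse proper arc. It is *indecomposable of depth one* if every leaf in $U$ is non-compact and accumulates only on $R$. For connected $M$, these leaves are then the fibres of a bundle $p\colon U\to\mathbb R/\mathbb Z$ [CC, Lemma 11.4.4]. By definition, $\lambda(\mathcal F)\in H^1(M)$ is the class of $p$.

**Theorem 1** ([AFJ, Theorem 1.2]). *Let $(M,\gamma)$ be connected, irreducible and balanced, and let $0\ne\alpha\in H^1(M;\mathbb Z)$. Then $SFH_\alpha(M,\gamma)\cong\mathbb Z$ if and only if $\alpha$ is a positive multiple of $\lambda(\mathcal F)$ for some indecomposable taut depth one foliation $\mathcal F$.*

In [AFJ] the conclusion is written $\lambda(\mathcal F)=\alpha$. This has to be read as above, since $\lambda(\mathcal F)$ is primitive while $SFH_{k\alpha}=SFH_\alpha$ for $k>0$. If $p$ may have disconnected fibres, the equality holds literally for every non-zero $\alpha$, by composing $p$ with a covering of the circle. The class $\alpha=0$ corresponds to depth zero and is covered by (C) below.

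Next let $\partial M$ be a non-empty union of tori $T_1,\dots,T_k$. Given essential simple closed curves $c_i\subset T_i$, let $\gamma(c)$ consist of two oppositely oriented sutures parallel to each $c_i$. A real class is *fibred* if it is represented by a closed 1-form that is non-singular on $M$ and on $\partial M$. For integral classes this means that the class comes from a bundle $M\to S^1$.

**Theorem 2** ([AFJ, Theorems 1.1, 5.1, 5.3]). *Let such an $M$ be connected and irreducible, and let $\alpha\in H^1(M;\mathbb R)$ satisfy $\alpha(c_i)\ne0$ for all $i$. Then $\alpha$ is fibred if and only if $SFH_\alpha(M,\gamma(c))\cong\mathbb Z$.*

A fibred class is non-zero on every $T_i$. So finitely many choices of $c$ determine all fibred classes: let $c_i$ range over one or two curves that form a basis of the image of $H_1(T_i;\mathbb Q)$ in $H_1(M;\mathbb Q)$.

### Previous work

Ghiggini [Gh], Ni [Ni] and Juhász [J2, J3] proved that knot Floer homology detects fibred knots, and Juhász proved that $SFH$ detects products. Altman [Al] proved Theorem 1 when $H_2(M)=0$. The general case is due to Altman, Friedl and Juhász [AFJ], and I know of no later simplification of their proof.

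The general case has two difficulties. A taut decomposing surface dual to $\alpha$ may have closed components, and then Juhász's decomposition theorem does not apply. Also, $(M,\gamma)$ need not be strongly balanced, and then the relative Chern classes used in [J3] to identify $SFH_\alpha$ are undefined.

### What is new

The theorems and the overall strategy, which is to decompose $M$ into a product, are those of [AFJ]. The contribution is a simpler proof of each step.

1. **Closed components.** Section 3 of [AFJ] uses Turaev torsion, orders of Alexander modules, a twisted Mayer–Vietoris sequence, paths in a two-coloured dual graph, and an induction. Lemma 3 replaces all of this with one observation: each component lifts to the infinite cyclic cover, whose relative $H_2$ is the kernel of a non-singular matrix. It also shows that each unwanted component is null-homologous by itself.
2. **Identifying $SFH_\alpha$.** Lemma 4.5 of [AFJ] uses obstruction theory for vector fields and auxiliary surfaces with compressible tubes. Lemma 4 replaces this with the inequality $|\mathbf x\cap P|\ge0$.
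3. **Foliations.** The passage between product decompositions and foliations is quoted in [AFJ] from [Al]. Section 4 proves it using an explicit closed 1-form. We do not need Gabai's theorem that a tautly foliated sutured manifold is taut.

Several ingredients have precedents. The determinant in Lemma 3 is the one-variable case of the computation of Friedl, Juhász and Rasmussen [FJR]. Lifting surfaces to the cyclic cover is a classical device in the study of Seifert surfaces; for a related connectivity result see [Mc]. Counting points in $P$ to evaluate a Chern class goes back to [J2]; see also [HJS]. Forms that blow up along $R$ are used by Cantwell and Conlon [CaC], and truncating a leaf is the method of [Al].

## 2. Standard inputs

A *decomposing surface* is a properly embedded oriented surface $S$ such that each component of $S\cap\gamma$ is a spanning arc or a circle oriented like the suture. It may be disconnected and may have closed components. Cutting along $S$, and adding one copy of $S$ to each of $R_\pm$, gives a sutured manifold $(M_S,\gamma_S)$.

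Call a proper oriented 1-manifold in $R$ *tidy* if

- its endpoints on any one circle of $\partial R$ all have the same sign, and
- in each component of $R$, its closed curves are parallel, coherently oriented and non-separating.

Call $S$ *tidy* if $S\cap R$ is tidy and $S$ has no closed components.

We use the following results of Gabai and Juhász. They predate [AFJ], whose proof also rests on them.

**(A)** If $(M,\gamma)$ is taut, every non-zero $\alpha\in H^1(M;\mathbb Z)$ is dual to a decomposing surface $S$, possibly with closed components, such that $S\cap R$ is tidy and $(M_S,\gamma_S)$ is taut. This is Gabai's existence theorem for groomed decompositions [G2, Lemma 0.7].

**(B)** If decomposing a balanced sutured manifold along a closed surface gives a taut sutured manifold, then the original one is taut [G1, Lemma 3.5].

**(C)** An irreducible balanced sutured manifold is taut if and only if $SFH\ne0$. It is a product if and only if $SFH\cong\mathbb Z$. See [J1, Propositions 9.4, 9.18] and [J2, Theorems 1.4, 9.7], with the correction in [J3].

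For the last two inputs, recall that a balanced diagram $(\Sigma,\mathbf a,\mathbf b)$ presents $M$ as $\Sigma\times[0,1]$ with 2-handles attached along $a_i\times0$ and $b_j\times1$, where $1\le i,j\le d$. For an admissible diagram, the Floer complex is generated by the tuples $\mathbf x=(x_1,\dots,x_d)$ with $x_i\in a_i\cap b_{\sigma(i)}$ for a permutation $\sigma$. Its $\mathbb Z/2$-grading is given by the intersection sign
$$\varepsilon(\mathbf x)=\operatorname{sgn}(\sigma)\prod_i\varepsilon(x_i),$$
where $\varepsilon(x_i)$ is the local intersection sign in $\Sigma$.

For $x\in a_i\cap b_j$, let $e_x$ be the arc that runs from the centre of the $a_i$-handle, up along $x\times[0,1]$, to the centre of the $b_j$-handle. Put $e_{\mathbf x}=\sum_i e_{x_i}$.

**(D)** We have $\mathfrak s(\mathbf x)-\mathfrak s(\mathbf y)=[e_{\mathbf x}-e_{\mathbf y}]\in H_1(M)$ [J1, Lemma 4.7].

**(E)** Let $S$ be a tidy surface in a balanced $(M,\gamma)$. Then $(M_S,\gamma_S)$ is balanced. Moreover, $(M,\gamma)$ has an admissible diagram containing a subsurface $P\subset\Sigma$ with the following properties.

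- We have $\partial P=A\cup B$, where $A$ misses $\mathbf b$ and $B$ misses $\mathbf a$.
- The class $[S]$ is represented by the following surface, oriented like $\Sigma$:
$$S_P=(P\times\tfrac12)\cup(A\times[\tfrac12,1])\cup(B\times[0,\tfrac12]).$$
- The generators disjoint from $P$ span a summand of the Floer complex whose homology is $SFH(M_S,\gamma_S)$.

This is Juhász's decomposition theorem in its diagram form [J2, Theorem 1.3, Lemma 4.5, Propositions 4.4 and 4.8, Lemma 5.4].

## 3. Floer homology and product decompositions

In this section $(M,\gamma)$ is connected and balanced, and $\alpha\in H^1(M;\mathbb Z)$. The first lemma contains the main technical theorem of [AFJ], their Theorem 3.1.

**Lemma 3.** *Suppose that some $\alpha$-graded piece of $SFH(M,\gamma)$ has non-zero Euler characteristic. Let $S$ be a properly embedded oriented surface dual to $\alpha$. Then every component $F$ of $S$ that misses $R_-$ is zero in $H_2(M,\partial M)$.*

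*Proof.* Let $\widetilde M\to M$ be the $\mathbb Z$-cover defined by $\alpha$, with deck transformation $t$. Take an admissible diagram and choose a lift of each handle. For $x\in a_i\cap b_j$, lift $e_x$ so that it starts in the chosen $a_i$-handle. It ends in $t^{w(x)}$ times the chosen $b_j$-handle, for some $w(x)\in\mathbb Z$. By (D), the $\alpha$-grading of $\mathbf x$ is $w(\mathbf x)=\sum_i w(x_i)$, up to an overall shift.

Define a $d\times d$ matrix over $\Lambda=\mathbb Z[t^{\pm1}]$ by
$$D_{ij}=\sum_{x\in a_i\cap b_j}\varepsilon(x)\,t^{w(x)}.$$
Expanding the determinant gives $\det D=\sum_{\mathbf x}\varepsilon(\mathbf x)\,t^{w(\mathbf x)}$. This is the graded Euler characteristic of $SFH(M,\gamma)$, so $\det D\ne0$.

Put $Y=R_+\cup\gamma$. Read from the top down, the diagram builds $M$ from a collar of $R_+$, using 1-handles with belt circles $b_j$ and 2-handles attached along the $a_i$. Hence $H_*(\widetilde M,\widetilde Y)$ is computed by the complex $\Lambda^d\xrightarrow{D}\Lambda^d$ in degrees 2 and 1. Since $\Lambda$ is a domain,
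$$H_2(\widetilde M,\widetilde Y)=\ker D=0.$$

Every loop in $F$ can be pushed off $S$, so $\alpha|_F=0$. Thus $F$ lifts to a compact surface in $\widetilde M$ with boundary in $\widetilde Y$. The lift is null-homologous relative to $\widetilde Y$. Projecting, $F$ is zero in $H_2(M,Y)$, and so in $H_2(M,\partial M)$. ∎

**Lemma 4.** *If $S$ is tidy and dual to $\alpha$, and $SFH(M_S,\gamma_S)\ne0$, then $SFH(M_S,\gamma_S)\cong SFH_\alpha(M,\gamma)$.*

*Proof.* Use the diagram of (E). The arc $e_x$ crosses $S_P$ once, positively, if $x\in P$, and misses it otherwise. By (D), the $\alpha$-grading of $\mathbf x$ is therefore $|\mathbf x\cap P|$, up to an overall shift. With this normalisation no generator has negative grading, and by (E) the homology in grading zero is $SFH(M_S,\gamma_S)$. Being non-zero, it is the lowest non-zero piece. ∎

**Proposition 5.** *Let $M$ be irreducible and $\alpha\ne0$. Then $SFH_\alpha(M,\gamma)\cong\mathbb Z$ if and only if $\alpha$ is dual to a tidy surface $S$ such that $(M_S,\gamma_S)$ is a product.*

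*Proof.* Given such an $S$, we have $SFH(M_S,\gamma_S)\cong\mathbb Z$, and Lemma 4 applies.

Conversely, suppose that $SFH_\alpha(M,\gamma)\cong\mathbb Z$. Then $(M,\gamma)$ is taut by (C). Take the surface given by (A), and delete its closed components to obtain a tidy surface $S$. Since $\chi(SFH_\alpha)=\pm1$, Lemma 3 shows that $S$ is still dual to $\alpha$.

Decomposing $(M_S,\gamma_S)$ along the deleted components gives a taut sutured manifold, so $(M_S,\gamma_S)$ is taut by (B). Its Floer homology is non-zero by (C), and hence is $\mathbb Z$ by Lemma 4. By (C) it is a product. ∎

## 4. Product decompositions and foliations

This section uses only elementary differential topology. Regard $M$ as having corners along $\partial\gamma$. Call a vector field *vertical* if it points into $M$ along $R_-$, points out along $R_+$, and is tangent to $\gamma$ with every orbit in $\gamma$ an arc from $R_-$ to $R_+$. We first record the usual description of product decompositions by flows.

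**Lemma 6.** *For a decomposing surface $S$, the manifold $(M_S,\gamma_S)$ is a product if and only if $M$ has a vertical field $X$, positively transverse to $S$, such that no half-infinite orbit misses $S$. Given such an $X$ and any neighbourhood of $S$, there is a smooth $h\colon M\to\mathbb R$ with $Xh>0$ outside that neighbourhood.*

*Proof.* Near $\partial M\cup S$ there is always a vertical field $X$ positively transverse to $S$. On $\gamma$, take an interval fibration that is transverse to the circles of $S\cap\gamma$ and has the arcs of $S\cap\gamma$ as fibres. Tilt it near each arc towards the positive side of $S$. Then extend by a partition of unity.

Given any such field, form $M_S$ by deleting an arbitrarily thin neighbourhood of $S$. Round each new corner along $R$ at which $X$ enters both faces or leaves both faces. Cut off the other new corners along $R$ by strips of short orbits. These strips are the new parts of $\gamma_S$, so $X$ is vertical for $(M_S,\gamma_S)$.

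Suppose that $X$ is defined on all of $M$ and that no half-infinite orbit misses $S$. Then every orbit in $M_S$ is an arc from $R_-(\gamma_S)$ to $R_+(\gamma_S)$. So $M_S$ is a product, and its height function extends to the required $h$.

Conversely, let $M_S$ be a product with height function $h$. After an isotopy matching the two interval fibrations of $\gamma_S$, we have $Xh>0$ along $\partial M_S$. Keep $X$ on the deleted region and near $\partial M_S$, and extend it over $M_S$ with $Xh>0$. Every orbit crosses $M_S$ in finite time. On leaving $M_S$ it is on $R_+$ or just on the negative side of $S$, so it reaches $R_+\cup S$. The same argument applies backwards in time. ∎

**Proposition 7.** *Let $(M,\gamma)$ be connected and balanced, and let $\alpha$ be primitive. Then $\alpha$ is dual to a tidy surface $S$ with $(M_S,\gamma_S)$ a product if and only if $\alpha=\lambda(\mathcal F)$ for an indecomposable taut depth one foliation $\mathcal F$.*

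*Proof.* **From a surface to a foliation.** Take $X$ from Lemma 6. Choose a Thom form $\eta$ of $S$ with $\eta(X)\ge0$ everywhere and $\eta(X)>0$ on a compact neighbourhood of $S$. Choose $h$ with $Xh>0$ outside the interior of that neighbourhood. For small $\delta>0$, the closed form $\omega=\eta+\delta\,dh$ represents $\alpha$ and satisfies $\omega(X)>0$ everywhere.

The flow gives disjoint collars $R_\pm\times[0,\epsilon]$, whose second coordinate $s$ is the flow time to or from $R$. Let $r\colon M\to[0,1]$ be smooth, equal to $s$ near $R$, non-decreasing in $s$ on the collars, and equal to $1$ elsewhere. On $U$ define
$$\theta=\omega\pm\frac{dr}{r},$$
with the plus sign on the collar of $R_-$ and the minus sign on the collar of $R_+$. This form is closed, represents $\alpha$, and satisfies $\theta(X)>0$.

The form $r\theta=r\omega\pm dr$ is smooth on $M$, is positive on $X$, and vanishes on $TR$. So its kernel is a foliation $\mathcal F$ of $(M,\gamma)$.

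Write $\theta=dp$ with $p\colon U\to\mathbb R/\mathbb Z$. The field $X/\theta(X)=rX/(r\theta)(X)$ is smooth on $M$, tangent to $\gamma$, and zero on $R$. Its flow on $U$ is therefore complete, and it increases $p$ at unit speed. Hence $p$ is a fibre bundle. The fibre $L$ is connected because $\alpha$ is primitive, and non-compact because $U$ is. Fibres are closed in $U$, so they accumulate only on $R$. Thus $\mathcal F$ is indecomposable of depth one, and $\lambda(\mathcal F)=\alpha$.

The infinite cyclic cover of $U$ is $L\times\mathbb R$. So any two points of $U$ are joined by a positively transverse path that meets every fibre. Take the two points in the collars of any given components of $R_-$ and $R_+$. Prolong the path along $X$ to $R$, and perturb it to a smooth embedded arc. This shows that $\mathcal F$ is taut.

**From a foliation to a surface.** Let $p\colon U\to\mathbb R/\mathbb Z$ be the bundle of $\mathcal F$. We will truncate the leaf $p^{-1}(0)$ along a tidy curve system.

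*Step 1: a transverse flow.* The map $p$ fibres each component of $\gamma\cap U$, so in that component either all leaves are circles or none is. A Reeb annulus of $\mathcal F|_\gamma$ would thus be a whole component of $\gamma$. This is impossible, since the coorientation points inward along one boundary circle and outward along the other. By the classification of foliations of the annulus, $\mathcal F|_\gamma$ is transverse to an interval fibration. So there is a vertical field $X$ positively transverse to $\mathcal F$. Take flow collars $R\times[0,\epsilon]$ as before.

Along each orbit $\{x\}\times(0,\epsilon]$, a real lift of $p$ is strictly monotone. It is also unbounded. Otherwise a short transversal at $x$ would meet each leaf at most once. The leaf through $x$ would then have trivial holonomy, and Reeb stability would give compact leaves in $U$.

*Step 2: a tidy curve system dual to $\alpha|_R$.* Cap off a component $V$ of $R$ to a closed surface $\widehat V$, and choose a disc $\Delta\subset\widehat V$ containing all the caps. Let $z\in H_1(V,\partial V)$ be dual to $\alpha|_V$. Choose disjoint arcs in $\Delta\cap V$ that have the same boundary as $z$ in $H_0(\partial V)$, with endpoints of a single sign on each circle.

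The rest of $z$ lies in $\ker\partial\cong H_1(\widehat V)$. So it is zero or a multiple of a non-separating simple closed curve, which we take outside $\Delta$. Doing this for every $V$ gives a tidy system $C\subset R$. Write $C$ as a regular level $q^{-1}(0)$ of a map $q\colon R\to\mathbb R/\mathbb Z$ representing $\alpha|_R$.

*Step 3: truncation.* On $R\times(0,\epsilon]$ the map $p-q$ is null-homotopic, so it lifts to a real function $u$. By Step 1, for a large integer $n$ the set $\{|u|=n\}$ meets each collar orbit exactly once, transversely. It is thus a parallel copy of $R$ on which $p=q$. Delete the region between $R$ and this copy. What remains is a copy $M_0\subset U$ of $(M,\gamma)$ on which $X$ is vertical.

Put $S=p^{-1}(0)\cap M_0$. This surface is dual to $\alpha$ and meets the new copy of $R$ in $C$. It has no closed components, since it lies in a connected non-compact leaf. The circles of $S\cap\gamma$ are positively transverse to $X$, so they are oriented like the suture. The arcs of $S\cap\gamma$ are spanning, since an arc with both ends on one circle would have ends of opposite signs. So $S$ is a tidy decomposing surface.

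Finally, $dp(X)$ has a positive lower bound on the compact manifold $M_0$, so every half-infinite orbit in $M_0$ meets $S$. By Lemma 6, the decomposition along $S$ is a product. ∎

**Proof of Theorem 1.** Both conditions are unchanged when $\alpha$ is replaced by the primitive class on its ray. For primitive $\alpha$, combine Propositions 5 and 7. ∎

## 5. Fibred classes

**Proof of Theorem 2.** First let $\alpha$ be integral, and let $S$ be a tidy surface in $(M,\gamma(c))$ dual to $\alpha$. Since $\alpha(c_i)\ne0$, the surface meets every annulus of $R$ and of $\gamma(c)$ in a non-empty family of coherently oriented spanning arcs. So $\partial S$ cuts $\partial M$ into annuli, each having a single suture of $\gamma_S$ as its core.

Thus $(M_S,\gamma_S)$ is $M$ cut along $S$, with the two copies of $S$ as $R_\pm$. It is a product exactly when $S$ is a fibre of a bundle $M\to S^1$. Moreover, any fibre dual to $\alpha$ becomes tidy once its boundary is isotoped to meet the sutures minimally. Proposition 5 now proves the theorem for integral classes.

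By Thurston [Th], the real fibred classes form a finite union of cones, each defined by finitely many strict rational linear inequalities. The same is true of the classes with $SFH_\alpha\cong\mathbb Z$. Indeed, that condition says that some $\mathfrak s$ with $SFH(M,\gamma(c),\mathfrak s)\cong\mathbb Z$ satisfies $\alpha(\mathfrak s)<\alpha(\mathfrak s')$ for every other $\mathfrak s'$ in the finite support of $SFH$.

These two sets have the same integral points in the region where all $\alpha(c_i)\ne0$. A non-empty set defined by finitely many homogeneous rational linear inequalities, strict or weak, contains an integral point. So the two sets coincide in that region. ∎
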